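\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bd}{\boldsymbol{d}}
\newcommand{\bN}{\boldsymbol{N}}
\newcommand{\bff}{\boldsymbol{f}}
\newcommand{\bt}{\boldsymbol{\tau}}
\newcommand{\ds}{\partial^{*}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\tdiv}{\operatorname{div}}

\begin{document}

\title[Radially symmetric compressible liquid crystal flows]
{A maximum principle proof of global well-posedness for radially symmetric
two-dimensional compressible liquid crystal flows with large data and vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

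\begin{abstract}
We give a short proof of the theorem of Mei and Yang on compressible nematic
liquid crystal flows in a disk with constant shear viscosity and bulk viscosity
$\rho^\beta$. The theorem states that radially symmetric data of any size,
possibly with vacuum, generate a unique global strong solution, which has
uniformly bounded density and tends to equilibrium. We deduce the density bound
from the basic energy identity, before estimating any higher derivative. The new
step is a maximum principle for the potential of the momentum, with the mass
coordinate as a barrier near the center. One argument covers all $\beta\ge1$ and
$\gamma>1$.
\end{abstract}
\maketitle

\section{Introduction and main result}

A nematic liquid crystal flows like a fluid, while its elongated molecules keep a
local mean orientation, recorded by a unit vector $\bd$. Its hydrodynamics was
formulated by Ericksen \cite{Er} and Leslie \cite{Le}, and much of the
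mathematical theory deals with simplified models of the kind studied by Lin and
Liu \cite{LL}. For a compressible isentropic fluid in $\Omega\subset\mathbb R^2$,
the density $\rho\ge0$, the velocity $\bu\in\mathbb R^2$ and the director
$\bd\in\mathbb S^2$ obey
\begin{equation}\label{sys}
\begin{cases}
\rho_t+\tdiv(\rho\bu)=0,\\
(\rho\bu)_t+\tdiv(\rho\bu\otimes\bu)+\nabla P
=\mu\Delta\bu+\nabla((\mu+\lambda)\tdiv\bu)
-\tdiv(\nabla\bd\odot\nabla\bd-\frac12|\nabla\bd|^2\mathbb I_2),\\
\bd_t+\bu\cdot\nabla\bd=\Delta\bd+|\nabla\bd|^2\bd .
\end{cases}
\end{equation}
Here $(\nabla\bd\odot\nabla\bd)_{ij}=\partial_i\bd\cdot\partial_j\bd$, and the
pressure and the viscosities are
\[
P=\rho^\gamma,\qquad \mu=\mathrm{const}>0,\qquad \lambda=\rho^\beta .
\]

For constant $\bd$ this is the Navier--Stokes model of Vaigant and Kazhikhov
\cite{VK}, who found global strong solutions with large data when $\beta>3$. Huang
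and Li \cite{HL} reached $\beta>4/3$ with vacuum. Fan, Jiang, Li and L\"u
\cite{FJLL} recently treated a class of viscosities that includes every $\beta>1$,
on the torus and in the plane. For radial flow in a disk with the no-slip
condition, Huang, Su, Yan and Yu \cite{HSYY} proved global existence when
$\beta>1$. Huang and Meng \cite{HM} allowed swirl and obtained a time-independent
density bound for all $\beta\ge1$.

For the coupled system, Zhong and Zhou \cite{ZZ1,ZZ2} constructed large solutions
when $\beta>4/3$ and the initial director satisfies an angle condition. Lei and
Wang \cite{LW} dispensed with that condition for planar directors. In the radial
case Mei and Yang \cite{MY} removed it for $\mathbb S^2$-valued directors, lowered
the exponent to $\beta>1$, and determined the large time behavior. Liu, Xu and Liu
\cite{LXL} then added swirl, the endpoint $\beta=1$ and exponential decay, and Liu
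\cite{Liu} considered radial flow in the whole plane.

The main difficulty in the disk is to bound the radial primitive of the momentum
by less than $(\sup\rho)^\beta$. The kinetic energy fails to do so because of a
logarithmic divergence at the center. In \cite{MY} this gap is closed by a coupled
$H^1$ estimate for $(\bu,\nabla\bd)$, in which every power of $\sup\rho$ is
tracked, followed by the Brezis--Wainger inequality. The proofs in \cite{HM,LXL}
distinguish several ranges of $(\beta,\gamma)$. Besides a logarithmic $H^1$
estimate, they use higher moments of the density and, for $\beta=1$, of the
velocity. The purpose of this paper is to show that the equation satisfied by the
primitive closes the gap by itself.

Let $\Omega=\{|x|<R\}$, with $R$ fixed throughout. We impose
\begin{equation}\label{ibc}
(\rho,\rho\bu,\bd)|_{t=0}=(\rho_0,\rho_0\bu_0,\bd_0),\qquad
\bu=0,\quad \partial_{\boldsymbol n}\bd=0\quad\text{on }\partial\Omega,
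\end{equation}
and call $(\rho,\bu,\bd)$ \emph{symmetric} if, with $r=|x|$,
\[
\rho=\rho(r,t),\qquad \bu=u(r,t)\frac xr,\qquad \bd=\bd(r,t).
\]

\begin{theorem}\label{main}
Let $\beta\ge1$, $\gamma>1$ and $2<q<\infty$. Let the data be symmetric, with
\begin{equation}\label{data}
0\le\rho_0\in W^{1,q}(\Omega),\quad \bu_0\in H^1_0(\Omega),\quad
\bd_0\in H^2(\Omega;\mathbb S^2),\quad
\partial_{\boldsymbol n}\bd_0|_{\partial\Omega}=0 .
\end{equation}
Then \eqref{sys}--\eqref{ibc} has exactly one global symmetric strong solution
such that, for every $T>0$,
\begin{equation}\label{class}
\begin{cases}
\rho\in C([0,T];W^{1,q}),\qquad \rho_t\in L^\infty(0,T;L^2),\\
(\bu,\nabla\bd)\in L^\infty(0,T;H^1)\cap L^{(q+1)/q}(0,T;W^{2,q}),\\
\sqrt t\,(\bu,\nabla\bd)\in L^2(0,T;W^{2,q})\cap L^\infty(0,T;H^2),\\
\sqrt t\,\bu_t\in L^2(0,T;H^1),\qquad
\sqrt t\,\nabla\bd_t\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1),\\
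\rho\bu\in C([0,T];L^2),\qquad \sqrt\rho\,\bu_t\in L^2(\Omega\times(0,T)).
\end{cases}
\end{equation}
There is a constant $C$, depending only on $R,\mu,\beta,\gamma$ and a bound for
$\|\rho_0\|_{L^\infty}+\|\bu_0\|_{H^1}+\|\nabla\bd_0\|_{H^1}$, such that
\begin{equation}\label{bound}
\sup_{t\ge0}\|\rho(t)\|_{L^\infty}\le C .
\end{equation}
Finally, with $\bar\rho_0=|\Omega|^{-1}\int_\Omega\rho_0\,dx$,
\begin{equation}\label{limit}
\lim_{t\to\infty}\big(\|\rho-\bar\rho_0\|_{L^p}+\|\nabla\bu\|_{L^p}
+\|\nabla^2\bd\|_{L^p}\big)=0\qquad(1\le p<\infty).
\end{equation}
\end{theorem}

\begin{remark}
For $\beta>1$ this is \cite[Theorem 1.1]{MY}, and the endpoint $\beta=1$ is due to
\cite{LXL}. Our contribution is the proof. The boundary conditions in \eqref{data}
are implicit in \cite{MY} and are no restriction. Indeed, weak limits as $t\to0$
in \eqref{class} show that $\partial_{\boldsymbol n}\bd_0=0$ and that the initial
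momentum is $\rho_0$ times a symmetric field in $H^1_0$.
\end{remark}

\begin{remark}
The new step is Lemma \ref{key}. Let $\psi_r=\rho u$, and let
$m=\int_0^r\rho s\,ds$ be the mass coordinate, which is constant along particle
paths. At a spatial maximum of $\pm\psi+Am$ one has $\pm\tdiv\bu\le-2A$. If $A$ is
of order $(\sup\rho)^\gamma$, viscosity therefore beats the pressure at that point.
The barrier $Am$ is of order one on a disk whose radius is a negative power of
$\sup\rho$. Outside this disk the kinetic energy controls $\psi$ with only a
logarithmic loss.

This replaces the logarithmic $H^1$ estimate, the Brezis--Wainger inequality, the
$L^4$ estimate of $\nabla\bd$, the moment estimates and the case distinctions of
\cite{MY,HM,LXL}. All derivative estimates are then made with bounded density. They
are shortened further by estimating the director first and including its stress in
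the effective flux. No inequality of Beale--Kato--Majda type is needed.
\end{remark}

\begin{remark}
The following ideas are borrowed, although we prove what we use. The transport
equation \eqref{VK} goes back to \cite{VK}, and to \cite{HSYY} for the no-slip
disk. The way we integrate it is Zlotnik's \cite{Zl}. That symmetry lets the
dissipation control $\nabla\bd$ is the observation of \cite{MY}, where the function
$h$ below also appears; the form given in Lemma \ref{dir} is in
\cite[Lemma 3.2]{LXL}. Section \ref{sec4} follows Hoff's method \cite{Ho}, as
adapted in \cite{HL}. The time weight in the uniqueness proof is in the spirit of
\cite{DM}, and the decay proof uses the usual pressure test (see, e.g.,
\cite{FJLL}). A maximum principle for a different quantity, the effective flux, was
used in one dimension in \cite{CDNP}.
\end{remark}

\section{Preliminaries}

We write $\int f=\int_\Omega f\,dx$, $\bar f=|\Omega|^{-1}\int f$,
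$\|f\|_p=\|f\|_{L^p(\Omega)}$ and $\Omega_T=\Omega\times(0,T)$. A function of $r$
is regarded as a function on $\Omega$. Put
\[
\dot f=D_tf=f_t+uf_r,\qquad \ds f=f_r+\frac fr=\tdiv\Big(f\frac xr\Big),\qquad
\cH f(r)=\int_r^R\frac{f(s)}s\,ds ,
\]
so that $\int f\phi_r=-\int\phi\,\ds f$ when $f(R)=0$. Define
\begin{gather*}
v=\ds u=\tdiv\bu,\qquad \nu=2\mu+\rho^\beta,\qquad \bt=\Delta\bd+|\bd_r|^2\bd,\\
h=\tfrac12|\bd_r|^2-\cH(|\bd_r|^2),\qquad Q=P+h,\qquad F=\nu v-Q .
\end{gather*}
Since $|\bd|=1$, the vector $\bt$ is the part of $\Delta\bd$ orthogonal to $\bd$,
and $h_r=\bd_r\cdot\Delta\bd=\bd_r\cdot\bt$. For symmetric fields
$\Delta\bu=\nabla v$ and the elastic force is $-\nabla h$. Hence \eqref{sys} becomes
\begin{equation}\label{rad}
\dot\rho=-\rho v,\qquad \rho\dot u=F_r,\qquad \dot\bd=\bt ,
\end{equation}
with $u=0$ and $\bd_r=0$ at $r=0,R$. The last two equations can also be written as
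\begin{equation}\label{par}
\begin{aligned}
\bu_t-\frac\nu\rho\Delta\bu&=\bff:=-\bu\cdot\nabla\bu
+\frac1\rho\Big(v\nabla\nu-\nabla P-\sum_j\Delta d_j\nabla d_j\Big),\\
\bd_t-\Delta\bd&=\bN:=|\bd_r|^2\bd-u\bd_r .
\end{aligned}
\end{equation}

Fix $\ell=\max\{q,5\}$ and let $B=W^{2-2/\ell,\ell}(\Omega)$. Let
$W^{2,1}_\ell(\Omega_T)$ be the space of $y$ with
$y,\nabla y,\nabla^2y,y_t\in L^\ell(\Omega_T)$. We quote the classical linear
theory; see \cite[Chapter IV, \S9, and Chapter II, \S3]{LSU} and \cite{DHP}.

\begin{lemma}\label{lin}
Let $0<\kappa\in C(\overline{\Omega_T})$, $f\in L^\ell(\Omega_T)$, and let
$y_0\in B$ vanish on $\partial\Omega$. The problem $y_t-\kappa\Delta y=f$,
$y|_{\partial\Omega}=0$, $y(0)=y_0$ has a unique solution in
$W^{2,1}_\ell(\Omega_T)$. For some $\alpha=\alpha(\ell)>0$,
\[
\|y\|_{W^{2,1}_\ell(\Omega_T)}+\sup_{t\le T}\|y\|_B
+\|(y,\nabla y)\|_{C^\alpha(\overline{\Omega_T})}
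\le C\big(\|f\|_{L^\ell(\Omega_T)}+\|y_0\|_B\big).
\]
Here $C$ depends only on $R$, $\ell$, upper bounds for $T$, $\kappa$, $1/\kappa$,
and the modulus of continuity of $\kappa$. For $\kappa=1$ the same holds with the
Neumann condition on $y$ and $y_0$.
\end{lemma}

A symmetric solution on $[0,T]$ will be called \emph{regular} if
\[
\rho\in C([0,T];W^{1,\ell}),\qquad \min\rho>0,\qquad
\bu,\ \bd,\ \nabla\bd\in W^{2,1}_\ell(\Omega_T).
\]
In that case $\rho$, $\nabla\bu$ and $\nabla^2\bd$ are continuous on
$\overline{\Omega_T}$.

\begin{lemma}\label{loc}
Let symmetric data satisfy \eqref{data}, with $\rho_0\in W^{1,\ell}$,
$\min\rho_0>0$ and $\bu_0,\nabla\bd_0\in B$. Then a regular solution exists on an
interval $[0,T]$ whose length depends on the data only through an upper bound for
$\|\rho_0\|_{W^{1,\ell}}+\|1/\rho_0\|_\infty+\|(\bu_0,\nabla\bd_0)\|_B$.
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the set of symmetric pairs $(\tilde\bu,\tilde\bd)$, with values
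in $\mathbb R^2\times\mathbb R^3$, that take the prescribed initial and boundary
values and satisfy
$\|(\tilde\bu,\tilde\bd,\nabla\tilde\bd)\|_{W^{2,1}_\ell(\Omega_T)}\le\Lambda$.
By Lemma \ref{lin}, for $\Lambda$ large and $T\le1$ this is a nonempty compact
convex subset of $C(\overline{\Omega_T})$. Given such a pair, solve the continuity
equation with velocity $\tilde\bu$ by characteristics. Then solve the linear
problems \eqref{par}, with $\bff$ and $\bN$ computed from
$(\rho,\tilde\bu,\tilde\bd)$.

Let $T$ be small in terms of $\Lambda$. By the H\"older estimate, $\tilde\bu$,
$\nabla\tilde\bu$, $\tilde\bd$, $\nabla\tilde\bd$ and $\nabla^2\tilde\bd$ stay
within distance $1$ of their initial values. Also
$\int_0^T\|\tilde\bu\|_{W^{2,\ell}}dt\le1$. Therefore
\[
\|1/\rho\|_\infty+\|\rho\|_{W^{1,\ell}}+\|\rho_t\|_\ell+\|\bff\|_\ell
+\|\bN\|_{W^{1,\ell}}
\]
and the modulus of continuity of $\nu/\rho$ are bounded independently of
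$\Lambda$. The new pair $(\bu,\bd)$ is symmetric, by linear uniqueness and $O(2)$
invariance. In particular $\nabla\bd$ vanishes on $\partial\Omega$, so it solves the
Dirichlet heat problem with source $\nabla\bN$. Lemma \ref{lin} now bounds
$(\bu,\bd,\nabla\bd)$ in $W^{2,1}_\ell$ independently of $\Lambda$. For $\Lambda$
large we have thus mapped $\mathcal K$ into itself.

This map is continuous. Along a convergent sequence in $\mathcal K$, the functions
$\nabla\tilde\bu$, $\nabla^2\tilde\bd$, $\rho$ converge uniformly and $\nabla\rho$
converges weakly, so linear uniqueness identifies every limit point of the images.
Schauder's theorem gives a fixed point. Finally, $e=|\bd|^2-1$ solves
$\dot e-\Delta e=2|\nabla\bd|^2e$ with zero initial and Neumann data, so $e=0$.
\end{proof}

We also need some elementary facts about radial fields.

\begin{lemma}
If $f(r)x/r\in H^1_0(\Omega)$ and $\phi=\phi(r)\in L^2(\Omega)$, then
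\begin{gather}
\|f\|_\infty\le\|\ds f\|_2,\qquad
\|f_r\|_p+\|f/r\|_p\le3\|\ds f\|_p\quad(2\le p\le\infty),\label{R1}\\
\|f\,x/r\|_{W^{2,p}}\le C_p\|(\ds f)_r\|_p\quad(2\le p<\infty),\label{R2}\\
\|\cH\phi\|_2\le\|\phi\|_2 .\label{R3}
\end{gather}
\end{lemma}

\begin{proof}
Extend $\phi$ by zero. We have
\[
\frac{f(r)}r=\frac1{r^2}\int_0^r(\ds f)(s)\,s\,ds
=\int_0^1(\ds f)(\sigma r)\,\sigma\,d\sigma,
\qquad \cH\phi(r)=\int_1^\infty\phi(\sigma r)\frac{d\sigma}\sigma .
\]
The Cauchy--Schwarz inequality bounds $\|f\|_\infty$. Minkowski's inequality gives
\eqref{R3} and $\|f/r\|_p\le\|\ds f\|_p$, and $f_r=\ds f-f/r$. Since
$\Delta(fx/r)=\nabla\ds f$, \eqref{R2} is the $W^{2,p}$ estimate for the Dirichlet
Laplacian \cite[Chapter 9]{GT}.
\end{proof}

Note that $|\nabla(fx/r)|^2=f_r^2+f^2/r^2$. The lemma will be applied to $u$,
$\dot u$ and the components of $\bd_r$ and $\bd_{rt}$, where $\ds\bd_r=\Delta\bd$.

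\section{Time-independent upper bound of the density}\label{sec3}

In Sections \ref{sec3} and \ref{sec4}, $(\rho,\bu,\bd)$ is a regular solution on
$[0,T]$. Constants $C$ and $C_0$ depend only on the quantities listed before
\eqref{bound}. In particular, they do not depend on $T$ or on $\min\rho_0$.

Mass is conserved, so $\bar\rho=\bar\rho_0$. Set
\begin{gather*}
\Pi(\rho)=\frac{\rho^\gamma-\bar\rho^\gamma
-\gamma\bar\rho^{\gamma-1}(\rho-\bar\rho)}{\gamma-1}\ge0,\\
E=\int\Big(\frac12\rho u^2+\Pi(\rho)+\frac12|\bd_r|^2\Big),\qquad
D=\int\big(\nu v^2+|\bt|^2\big).
\end{gather*}

\begin{lemma}\label{energy}
We have $E'=-D$. Consequently $\sup_{t\le T}(E+\bar P)+\int_0^TD\,dt\le C$.
\end{lemma}

\begin{proof}
Add the following identities, which come from \eqref{rad} and $\bd\cdot\bd_t=0$:
\begin{gather*}
\frac d{dt}\int\frac{\rho u^2}2=-\int(\nu v-P)v-\int u\,\bd_r\cdot\bt,\qquad
\frac d{dt}\int\Pi(\rho)=-\int Pv,\\
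\frac d{dt}\int\frac{|\bd_r|^2}2=-\int\bt\cdot\bd_t
=-\int|\bt|^2+\int u\,\bd_r\cdot\bt .\qedhere
\end{gather*}
\end{proof}

\begin{lemma}\label{dir}
At each time, $\|\bd_r\|_\infty^2+\|h\|_\infty\le\|\bt\|_2^2\le D$.
\end{lemma}

\begin{proof}
Integrate $\frac12(|\bd_r|^2)_r+|\bd_r|^2/r=\bd_r\cdot\bt$ from the center:
\[
\frac12|\bd_r(r)|^2+\int_0^r\frac{|\bd_s|^2}s\,ds=\int_0^r\bd_s\cdot\bt\,ds
\le\frac12\int_0^r\frac{|\bd_s|^2}s\,ds+\frac1{4\pi}\|\bt\|_2^2 .
\]
Thus $|\bd_r|^2$ and $\cH(|\bd_r|^2)$ both lie between $0$ and
$\|\bt\|_2^2/(2\pi)$.
\end{proof}

Let $M(t)=2+\max_{0\le s\le t}\|\rho(s)\|_\infty$. Define the potential $\psi$ of
the momentum by
\[
\psi_r=\rho u,\qquad \bar\psi=0 .
\]
Then $\dot\psi=\psi_t+\rho u^2$. The momentum equation
$(\rho u)_t+(\rho u^2)_r+\rho u^2/r=F_r$ says that $\dot\psi-\cH(\rho u^2)-F$ does
not depend on $r$. This function therefore equals its mean, that is,
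\begin{equation}\label{psi}
\dot\psi=\nu v-P+\bar P+g,\qquad
g=k-\bar k+\overline{\rho u^2}-\overline{\nu v},\qquad k=\cH(\rho u^2)-h .
\end{equation}
By \eqref{R1} we have $0\le\cH(\rho u^2)\le M\|u/r\|_2^2\le CMD$ and
$\rho u^2\le CMD$. Also $|h|\le D$ and
$|\overline{\nu v}|^2\le\bar\nu\,\overline{\nu v^2}\le CM^\beta D$. Hence
\begin{equation}\label{g}
\|g\|_\infty\le C\big(MD+\sqrt{M^\beta D}\,\big).
\end{equation}
Since $\beta\ge1$ and $\bar P\le C$, we can fix $C_0\ge1$ so that
\begin{equation}\label{b}
|\bar P+g|\le C_0+b'(t),\qquad\text{where}\quad b(t)=C_0\int_0^tM^\beta D\,ds .
\end{equation}
For a regular solution $M$, $D$ and the right side of \eqref{psi} are continuous.
So $b$ and $\psi$ are $C^1$ on $[0,R]\times[0,T]$.

\begin{lemma}\label{key}
With $M=M(T)$, we have $|\psi|\le C\sqrt{M\log M}+b(T)$ on $[0,R]\times[0,T]$.
\end{lemma}

\begin{proof}
Put $a=RM^{-\gamma}$. Integration by parts in $\bar\psi=0$ gives
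$\psi(R,t)=R^{-2}\int_0^R\rho ur^2dr$, which is bounded in terms of the mass and
the energy. For $a\le r\le R$ it follows that
\begin{equation}\label{outer}
|\psi(r,t)|\le C+\Big(\int_a^R\rho u^2s\,ds\Big)^{1/2}
\Big(\int_a^R\frac\rho s\,ds\Big)^{1/2}\le C\sqrt{M\log M}.
\end{equation}

On $[0,a]\times[0,T]$ consider, for either sign,
\[
\Phi=\pm\psi+Am-b(t),\qquad m=\int_0^r\rho s\,ds,\qquad
A=\frac{M^\gamma+C_0+1}{4\mu}.
\]
The continuity equation gives $m_t=-\rho ur$, so $m$ is $C^1$ and $\dot m=0$.
Moreover $0\le Am\le AMa^2\le C$, because $\gamma>1$.

Suppose that $\Phi$ attains its maximum at $(r_0,t_0)$ with $r_0<a$ and $t_0>0$.
We have
\[
\Phi_r=\rho U,\qquad U=\pm u+Ar .
\]
At that point $U=0$. This follows from $\rho>0$ if $r_0>0$, and from $u(0,t)=0$ if
$r_0=0$. Also $U_r\le0$ there, since otherwise $\Phi$ would increase to the right
of $r_0$. Now $\ds U=\pm v+2A$ equals $U_r$ at that point if $r_0>0$, and $2U_r$ if
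$r_0=0$. In both cases $\pm v\le-2A$. By \eqref{psi} and \eqref{b}, at $(r_0,t_0)$,
\[
0\le\Phi_t=\dot\Phi=\pm\nu v\mp P\pm(\bar P+g)-b'\le-4\mu A+M^\gamma+C_0=-1,
\]
which is absurd.

So the maximum is attained at $r=a$, where \eqref{outer} applies, or at $t=0$,
where $|\psi|\le R\|\rho_0u_0\|_\infty\le C$. Therefore $\Phi\le C\sqrt{M\log M}$.
Since $\pm\psi\le\Phi+b(T)$, the lemma follows.
\end{proof}

\begin{proposition}\label{dens}
We have $M(T)\le C$.
\end{proposition}

\begin{proof}
The function $\theta(\rho)=2\mu\log\rho+\rho^\beta/\beta$ satisfies
$D_t\theta(\rho)=-\nu v$. Adding \eqref{psi}, we get
\begin{equation}\label{VK}
D_t\big(\theta(\rho)+\psi\big)=-P+\bar P+g\le C_0-P+b' .
\end{equation}
Let $\rho_*=\max\{C_0,\|\rho_0\|_\infty\}\ge1$. If $\rho>\rho_*$ at some point,
follow the particle path through it back to the last time at which $\rho=\rho_*$.
On this piece of the path $P\ge C_0$. Hence, at the given point,
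\[
\rho^\beta/\beta\le\theta(\rho)\le\theta(\rho_*)+2\max|\psi|+b(T).
\]
By Lemma \ref{key},
\[
M(T)^\beta\le C\sqrt{M(T)\log M(T)}+C\int_0^TM^\beta D\,dt .
\]
The first term on the right is at most $\frac12M(T)^\beta+C$. The same inequality
holds with any smaller $T$. Since $\int_0^TD\,dt\le C$, Gronwall's inequality
finishes the proof.
\end{proof}

\section{Higher order a priori estimates}\label{sec4}

From now on $\rho$ and $\nu$ are bounded. We use the quantities
\begin{gather*}
X=1+\int\frac{F^2}\nu,\qquad Y=\int\rho\dot u^2,\qquad Z=\|\nabla\bd_t\|_2^2,\\
L=1+Y+Z,\qquad K=\|\ds\dot u\|_2^2+\|\Delta\bd_t\|_2^2 .
\end{gather*}
Constants $C_T$ may also depend on an upper bound for $T$. The director can be
estimated on its own.

\begin{lemma}\label{dH2}
We have
$\sup_{t\le T}\big(\|\Delta\bd\|_2+\|\bd_r\|_\infty+\|Q\|_\infty\big)
+\int_0^TZ\,dt\le C$ and $\|\dot Q\|_2^2\le C(D+Z)$.
\end{lemma}

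\begin{proof}
Since $|\bd_r|^2=-\bd\cdot\bd_{rr}$, we have
\begin{equation}\label{Nr}
|\bN_r|\le(3|\bd_r|+|u|)|\bd_{rr}|+|u_r||\bd_r| .
\end{equation}
Square $\nabla\bd_t-\nabla\Delta\bd=\nabla\bN$ and integrate. By \eqref{R1} and
Lemma \ref{dir},
\[
\frac d{dt}\|\Delta\bd\|_2^2+Z+\|\nabla\Delta\bd\|_2^2=\|\bN_r\|_2^2
\le CD\|\Delta\bd\|_2^2 .
\]
Gronwall's inequality bounds $\|\Delta\bd\|_2$ and $\int_0^TZ\,dt$. As
$|\bt|\le|\Delta\bd|$, Lemma \ref{dir} then bounds $\bd_r$ and $h$. For the last
claim, apply \eqref{R1} and \eqref{R3} to
\[
\dot Q=-\gamma Pv+\bd_r\cdot\bd_{rt}-2\cH(\bd_r\cdot\bd_{rt})
+u\,\bd_r\cdot\bt .\qedhere
\]
\end{proof}

The next lemma differentiates the equations in time. This is legitimate on
$(t_0,T)$ for each $t_0>0$. Indeed, $\bN_t\in L^2(\Omega_T)$, so the heat equation
gives $\bd_t\in W^{2,1}_2(\Omega\times(t_0,T))$. A difference quotient $U$ of $u$
in time satisfies $\rho\dot U-(\nu\ds U)_r=f_0+\partial_rf_1$, where $f_0$ and
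$f_1$ are the difference versions of $-\rho_tu_t-(\rho u)_tu_r$ and $\nu_tv-Q_t$.
These are bounded in $L^2$, because $\rho_t,u_t\in L^4(\Omega_T)$,
$Q_t\in L^2(\Omega_T)$ and $\nabla\bu$ is bounded. Test with $tU$, pass to the
limit, and return to the equation, noting that multiplication by $\rho^{\pm1}$ is
bounded on $H^1_0$. This shows that $\bu_t$, and hence $\dot u\,x/r$, belongs to
$L^2(t_0,T;H^1_0)\cap H^1(t_0,T;H^{-1})$. We use these facts only qualitatively.

\begin{lemma}\label{hoff}
We have
\begin{gather}
\sup_{t\le T}\big(\|\bu\|_{H^1}+\|u\|_\infty\big)\le C,\qquad
L(t)\le C\quad(1\le t\le T),\label{unif}\\
\sup_{t\le T}tL+\int_0^T(L+tK)\,dt\le C_T .\label{weight}
\end{gather}
Moreover, for $2\le p<\infty$,
\begin{equation}\label{Lp}
\|\nabla\bd\|_{H^2}+\|\nabla^2\bd\|_p+\|\nabla\bu\|_p\le C_pL^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Direct computation gives $\ds\dot u=\dot v+|\nabla\bu|^2$ and
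$D_t(F_r)=(\dot F)_r-u_rF_r$. Applying $D_t$ to $F=\nu v-Q$ and to
$\rho\dot u=F_r$, we obtain
\begin{equation}\label{Fdot}
\dot F=\nu\,\ds\dot u-S,\qquad \rho D_t\dot u=(\dot F)_r+\frac ur\rho\dot u,
\qquad S:=\nu|\nabla\bu|^2+\beta\rho^\beta v^2+\dot Q .
\end{equation}
By Lemma \ref{dH2}, $X$ is comparable to $1+D$. Also
$\|\nabla\bu\|_p\le C(1+\|F\|_p)$ for $2\le p\le\infty$, by \eqref{R1}, and
$\|F_r\|_2^2\le CY$. Ladyzhenskaya's inequality
$\|F\|_4^2\le C\|F\|_2\|F\|_{H^1}$ therefore yields
\begin{equation}\label{S}
\|F\|_4^4+\|S\|_2^2\le CX(X+Y)+CZ .
\end{equation}

Multiply the first equation in \eqref{Fdot} by $2F/\nu$ and use
$\int F\,\ds\dot u=-Y$:
\begin{align*}
X'+2Y&=\int\frac{\nu+\beta\rho^\beta}{\nu^2}F^2v-2\int\frac{FS}\nu\\
&\le CX^{1/2}\big(\|F\|_4^2+\|S\|_2\big)\le Y+C(X+Z)X .
\end{align*}
The integral of $X+Z$ over any time interval of length at most $1$ is bounded by
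$C$. Apply Gronwall's inequality from time $0$ if $t\le1$, and otherwise from a
time in $[t-1,t]$ at which $X\le C$. This gives $X\le C$, which is the first part
of \eqref{unif}. Integrating the inequality then gives
\begin{equation}\label{Lint}
\int_IL\,dt\le C\qquad\text{for every interval $I\subset[0,T]$ with $|I|\le1$.}
\end{equation}

Next multiply the second equation in \eqref{Fdot} by $\dot u$. By \eqref{R1} and
\eqref{S},
\begin{align*}
\frac12Y'+\int\nu(\ds\dot u)^2&=\int S\,\ds\dot u+\int\frac ur\rho\dot u^2\\
&\le\big(\|S\|_2+\|u/r\|_2\|\rho\dot u\|_2\big)\|\ds\dot u\|_2
\le CL^{1/2}\|\ds\dot u\|_2 .
\end{align*}
For the director, $|\bN_t|\le C(|\bd_{rt}|+|\bd_t|+|u_t|)$, where
$\|\bd_t\|_2\le C$ and $\|u_t\|_2\le C(1+\|\ds\dot u\|_2)$. Testing
$\bd_{tt}-\Delta\bd_t=\bN_t$ with $-2\Delta\bd_t$ gives
\[
Z'+\|\Delta\bd_t\|_2^2\le\|\bN_t\|_2^2\le C\big(L+\|\ds\dot u\|_2^2\big).
\]
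Hence $(Y+\varepsilon Z)'+\varepsilon K\le CL$ for a small fixed $\varepsilon>0$.
Multiply by the time elapsed since $t_0$, integrate over $(t_0,t)$, and use
\eqref{Lint}. Letting $t_0\downarrow t-1$ completes \eqref{unif}, and letting
$t_0\downarrow0$ gives \eqref{weight}.

Finally, $\|\bN_r\|_2\le C$ by \eqref{Nr}, so
$\|F\|_{H^1}+\|\nabla\Delta\bd\|_2\le CL^{1/2}$. Now \eqref{Lp} follows from
\eqref{R2} and the Sobolev embedding.
\end{proof}

\begin{lemma}\label{high}
Let $2<p\le\ell$, and let constants depend also on $p$ and on a bound for
$\|\rho_0\|_{W^{1,p}}$. The function $J_p=1+\|\rho\dot u\|_p+\|\nabla\bd_t\|_p$
satisfies
\begin{equation}\label{J}
\|\nabla\bu\|_\infty\le CJ_p\le C\big(1+L^{1/p}K^{1/2-1/p}\big),\qquad
\int_0^T\big(J_p^{(p+1)/p}+tJ_p^2\big)dt\le C_T .
\end{equation}
Furthermore,
\begin{equation}\label{W2p}
\|\rho\|_{W^{1,p}}\le C_T,\qquad \|(\bu,\nabla\bd)\|_{W^{2,p}}\le C_TJ_p,\qquad
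\|\bu\|_{H^2}\le C_TL^{1/2}.
\end{equation}
For $p=q$, all norms in \eqref{class}, and the norm of $(\rho\bu)_t$ in
$L^2(\Omega_T)$, are at most $C_T$.
\end{lemma}

\begin{proof}
By \eqref{R1} and Morrey's inequality,
$\|\nabla\bu\|_\infty\le C(1+\|F\|_\infty)\le CJ_p$. Since
$\|\dot u\|_\infty+\|\nabla\bd_t\|_\infty\le CK^{1/2}$, interpolation between $L^2$
and $L^\infty$ gives the pointwise bound on $J_p$. Thus
$t^{1-2/p}J_p^2\le C_T(L+tK)$, whose integral is bounded by \eqref{weight}. This
controls $\int_0^TtJ_p^2\,dt$. By H\"older's inequality it also controls
$\int_0^TJ_p^{(p+1)/p}dt$, because $(1-\frac2p)\frac{p+1}{p-1}<1$.

Next, $\|\nabla^2\bd\|_p\le C\|\nabla\Delta\bd\|_2\le C(1+Z^{1/2})\le CJ_p$. With
\eqref{Nr} this gives $\|h_r\|_p+\|\bN_r\|_p\le CJ_p$. Hence
$\|\nabla\bd\|_{W^{2,p}}\le CJ_p$ by \eqref{par} and \eqref{R2}.

For the density, differentiate
$D_t\big(2\mu\rho+\frac{\rho^{\beta+1}}{\beta+1}\big)=-\rho(F+Q)$ in $r$. The
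function $z=\nu\rho_r$ solves the linear transport equation
\[
\dot z+\Big(u_r+v+\frac{\gamma P}\nu\Big)z=-\rho(\rho\dot u+h_r).
\]
Therefore $\frac d{dt}\|z\|_p\le CJ_p(1+\|z\|_p)$, and $\|\nabla\rho\|_p\le C_T$.
The two bounds for $\bu$ follow from \eqref{R2} and
\[
\nu v_r=\rho\dot u+P_r+h_r-\beta\rho^{\beta-1}\rho_rv .
\]
In the last term we use $\|v\|_\infty\le CJ_p$ for the $L^p$ norm, and
$\|v\|_{2p/(p-2)}\le CL^{1/2}$ for the $L^2$ norm.

The remaining time derivatives are $\rho_t=-u\rho_r-\rho v$ and
$u_t=\dot u-uu_r$. They satisfy
\[
\|\rho_t\|_2\le C_T,\qquad \|\sqrt\rho\,\bu_t\|_2\le CL^{1/2},\qquad
\|\bu_t\|_{H^1}\le C\big(K^{1/2}+\|\bu\|_{H^2}\big).
\]
Together with \eqref{weight} and \eqref{Lp}, these bounds prove the last claim.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Global existence of strong solutions}

First take data as in Lemma \ref{loc}. Suppose that a regular solution exists on
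every $[0,T]$ with $T<T^*<\infty$ and cannot be extended. By Lemma \ref{high} with
$p=\ell$, the quantities $\int_0^t\|v\|_\infty ds$, $\|\rho\|_{W^{1,\ell}}$ and
$\|\rho_t\|_2$ are bounded for $t<T^*$. So $\rho$ is bounded away from zero and
uniformly continuous. On $(T^*/2,T^*)$ the function $L$ is bounded and $K$ is
integrable. There \eqref{Nr}, \eqref{Lp}, and \eqref{J} with $p=2\ell/(\ell-2)$
give
\[
\|\bff\|_\ell+\|\nabla\bN\|_\ell\le C'(1+\|\nabla\bu\|_\infty)
\le C'(1+K^{1/\ell}),
\]
with $C'$ independent of $t$. Lemma \ref{lin}, applied to $\bu$ and $\nabla\bd$,
now bounds $\|(\bu,\nabla\bd)(t)\|_B$ up to $T^*$. Then Lemma \ref{loc} extends the
solution beyond $T^*$, a contradiction. These data therefore have a global regular
solution.

For general data \eqref{data}, extend $\rho_0$, $\bu_0$, $\bd_0$ outside $\Omega$
by their constant boundary values. Compose with $x\mapsto(1+1/n)x$ and mollify with
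a sufficiently narrow radial kernel. Then add $1/n$ to the density and normalize
the director. For large $n$ the resulting data satisfy the hypotheses of Lemma
\ref{loc}, and they converge to $(\rho_0,\bu_0,\bd_0)$ in
$W^{1,q}\times H^1\times H^2$.

The corresponding solutions obey the estimates of Sections \ref{sec3} and
\ref{sec4}, with $p=q$ in Lemma \ref{high}, uniformly in $n$. By the Rellich and
Arzel\`a--Ascoli theorems, along a subsequence and for all $0<t_0<T$,
\begin{gather*}
\rho^n\to\rho\ \text{ in }C(\overline{\Omega_T}),\qquad
\bd^n\to\bd\ \text{ in }C([0,T];H^1),\\
(\bu^n,\nabla\bd^n)\to(\bu,\nabla\bd)\ \text{ in }C([t_0,T];H^1),\qquad
\rho^n\bu^n\to\rho\bu\ \text{ in }C([0,T];L^2).
\end{gather*}
The limit is a symmetric solution of \eqref{sys}--\eqref{ibc}. By weak lower
semicontinuity it has finite norms in \eqref{class}. Finally, $\nabla\rho$ solves a
linear transport equation with velocity in $L^1(0,T;W^{1,\infty})$ and source in
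$L^1(0,T;L^q)$. Its representation along the flow shows that
$\rho\in C([0,T];W^{1,q})$.

\subsection{Uniqueness}

Let $(\rho_i,\bu_i,\bd_i)$, $i=1,2$, be symmetric solutions in the class
\eqref{class} with the same data. Here constants may depend on $T$ and on both
solutions. By \eqref{R1}, $u_i$ and $\nabla\bd_i$ are bounded. Put
\[
\varrho=\rho_1-\rho_2,\qquad U=u_1-u_2,\qquad
\boldsymbol\delta=\bd_1-\bd_2,\qquad V(t)=\int_0^t\|\ds U\|_2^2\,ds .
\]
Then
\[
\varrho_t+u_1\varrho_r+v_1\varrho=-U\partial_r\rho_2-\rho_2\,\ds U,\qquad
\boldsymbol\delta_t-\Delta\boldsymbol\delta=\bN_1-\bN_2 .
\]
The right sides have $L^2$ norms at most $C\|\ds U\|_2$ and
$C(\|\boldsymbol\delta\|_{H^1}+\|\ds U\|_2)$, respectively. Test with $\varrho$ and
$\boldsymbol\delta-\Delta\boldsymbol\delta$. Gronwall's inequality, and then
\eqref{R3}, give
\[
\|\varrho\|_2^2+\|\nu_1-\nu_2\|_2^2\le CtV,\qquad
\|\boldsymbol\delta\|_{H^1}^2+\|Q_1-Q_2\|_2^2\le CV .
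\]
With $w=\partial_tu_2+u_2\partial_ru_2$, the momentum equations yield
\[
\rho_1(U_t+u_1U_r)-(\nu_1\ds U)_r=-\rho_1U\partial_ru_2-\varrho w
+\big((\nu_1-\nu_2)v_2-Q_1+Q_2\big)_r .
\]
Test with $U$ and use $\|U\|_\infty\le\|\ds U\|_2$. The function
$y=\int\rho_1U^2+\mu V$ satisfies, for $t>0$,
\[
y'\le C\big(1+\|\nabla\bu_2\|_\infty+t\|w\|_2^2+t\|v_2\|_\infty^2\big)\,y .
\]
The coefficient is integrable on $(0,T)$ by \eqref{class}. Moreover $y(0+)=0$,
since $U$ is bounded and $\rho_1U=(\rho_1u_1-\rho_2u_2)-\varrho u_2\to0$ in $L^2$
as $t\to0$. Hence $V=0$, and the two solutions coincide.

\subsection{Uniform density bound and large time behavior}

Proposition \ref{dens} passes to the limit and gives \eqref{bound}. So do
\eqref{unif} and \eqref{Lp}, which give
\begin{equation}\label{late}
Y+\|\nabla\bd\|_{H^2}+\|\nabla\bu\|_p+\|\nabla^2\bd\|_p\le C_p
\qquad(t\ge1,\ 2\le p<\infty),
\end{equation}
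the bound on $Y$ holding almost everywhere. Lemmas \ref{energy} and \ref{dir},
\eqref{psi} and \eqref{g} did not use the positivity of $\rho$, and their proofs
apply for $t\ge1$ in the class \eqref{class}. Constants may now depend on
$\bar\rho$.

If $\bar\rho>0$, both $\Pi(\rho)$ and $(\rho-\bar\rho)(P-\bar\rho^\gamma)$ are
comparable to $(\rho-\bar\rho)^2$, because $\rho$ is bounded. If $\bar\rho=0$, all
three vanish. In either case, by \eqref{R1} and Lemma \ref{dir},
\[
\|\rho-\bar\rho\|_2^2\le CE,\qquad
E\le CD+C\int(\rho-\bar\rho)(P-\bar\rho^\gamma)=CD+C\int\rho(P-\bar P).
\]
Multiplying \eqref{psi} by $\rho$ and using \eqref{g}, we find
\[
\int\rho(P-\bar P)+\frac d{dt}\int\rho\psi=\int\rho(\nu v+g)\le C(D+\sqrt D).
\]
Now $|\psi|\le R\|\rho u\|_\infty\le C$, $\int_1^\infty D\,dt\le C$, and $E$ is
nonincreasing. Therefore
\[
(T-1)E(T)\le\int_1^TE\,dt\le C(1+\sqrt T),
\]
so $E(t)\to0$ as $t\to\infty$. By \eqref{R3}, $\|h\|_2\le C\|\bd_r\|_2$. Thus
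\eqref{late} gives
\begin{gather*}
\int\nu v^2=\int(F+Q)v=-\int\rho\dot u\,u+\int(P-\bar\rho^\gamma+h)v\le CE^{1/2},\\
\|\Delta\bd\|_2^2\le\|\nabla\bd\|_2\|\nabla\Delta\bd\|_2\le CE^{1/2}.
\end{gather*}
The resulting bounds hold for every $t\ge1$, since $(\bu,\nabla\bd)$ is continuous
in $H^1$. With \eqref{R1}, this proves \eqref{limit} for $p\le2$. Interpolation
with \eqref{bound} and \eqref{late} gives it for every finite $p$. \qed

\end{document}
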